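\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{\,{\rm e}^{#1}}
\newcommand{\bbB}{{\mathbb B}}\newcommand{\bbD}{{\mathbb D}}\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}\newcommand{\bbX}{{\mathbb X}}\newcommand{\bbY}{{\mathbb Y}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\caC}{{\mathcal C}}\newcommand{\caQ}{{\mathcal Q}}\newcommand{\caT}{{\mathcal T}}
\newcommand{\zrep}{\zeta_{\rm rep}}
\newcommand{\zatt}{\zeta_{\rm att}}
\newcommand{\tzatt}{\tilde\zeta_{\rm att}}
\newcommand{\zdr}{z_{\rm dr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Cluster expansion over droplets]{Cluster expansion over droplets, with applications to systems with attractive interactions}
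\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a convergence criterion for the abstract cluster expansion that involves no stability constant. It is strictly weaker than the conditions of Poghosyan--Ueltschi and of Procacci--Yuhjtman, and it reduces to that of Fern\'andez--Procacci for repulsive interactions. For classical gases of Lennard-Jones type at low temperature we prove that it is optimal, up to a relative error that is exponentially small in the inverse temperature.

\vspace{1mm}\noindent
{\it 2020 Math.\ Subj.\ Class.:} 82B05, 82B20, 82B21, 82B26
\end{abstract}

\maketitle

\section{Introduction}

Mayer's expansion expresses the pressure of a gas as a power series in the activity, and Mayer expected it to break down where the gas condenses \cite{MM}. Convergence for small activities was proved by Penrose and Ruelle in 1963 \cite{Pen1,Rue}. How far the convergence extends is a harder question, and the progress made depends much on the sign of the interactions.

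For repulsive interactions, the criterion of Koteck\'y and Preiss \cite{KP,Uel1} was improved by Fern\'andez and Procacci \cite{FP}, whose condition was extended to soft potentials and continuous spaces in \cite{Far,Jan2}. Jansen and Kolesnikov characterized the domain of convergence by Kirkwood--Salsburg inequalities \cite{JK}. Michelen and Perkins proved analyticity for positive activities beyond the disc of convergence \cite{MP}.

For interactions with an attractive part, an abstract theorem was obtained by Poghosyan and Ueltschi \cite[Theorem 2.1]{PU}. The stronger form that they conjectured follows from the tree-graph inequality of Procacci and Yuhjtman \cite{PY} and from its abstract, complex version \cite{Uel2}. To our knowledge this is the best general criterion for stable interactions. For a classical gas with potential $U$ and stability constant $B$, it gives convergence when
\begin{equation}
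\label{PY radius}
|z| < \frac{\e{-\beta B-1}}{\hat C(\beta)}, \qquad \hat C(\beta) = \int_{\bbR^d} \bigl(1-\e{-\beta|U(x)|}\bigr)\dd x.
\end{equation}
Other extensions of the repulsive theory, \cite[Corollary 2.3]{JK} and \cite{He,Neu}, involve a local stability constant, which is at least $2B$. The closest result on the true size of the domain is due to Jansen \cite{Jan1}. For potentials of finite range, and under an assumption on the geometry of the ground states, she showed that the Mayer series in large boxes has radius of convergence $\e{-\beta B+o(\beta)}$ as $\beta\to\infty$.

These criteria control the attraction by the lowest energy that it can produce. In this article we resum the attractive bonds exactly. The result is a repulsive gas of ``droplets'', and our criterion, Theorem \ref{thm clexp}, is a condition on this gas. It holds whenever the conditions of \cite{PU,PY,Uel2} hold. The main point is that it is asymptotically exact. Consider the Lennard-Jones gas, or any superstable gas with an attractive tail and power-law decay. We prove that the radius of absolute convergence, the modulus of the first Yang--Lee zero in large boxes, and the activity where the gas ceases to be exponentially dilute, all agree up to factors $1+O(\e{-\kappa\beta})$. Our criterion reaches this value. For the Lennard-Jones gas it exceeds \eqref{PY radius} by a factor of order at least $\sqrt\beta$.

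Several ingredients are old. Droplet theories go back to \cite{Hill,Fis}, and our droplets are Fortuin--Kasteleyn clusters, as in \cite{FK,CK}. Ideal mixtures of geometric clusters were studied rigorously in \cite{JKM,JKo}. Expanding the interaction in stages is the idea of \cite{GM}, and the components formed by attractive edges appear in the proofs of \cite{PY,Uel2}, where their energy is bounded by stability. The contributions of this article are the criterion itself, the gluing inequality that makes it easy to check, and the finite-size estimate that shows it to be optimal.

Section \ref{sec clexp} contains the setting and the abstract results. The classical gas is treated in Section \ref{sec gas} and a polymer system in Section \ref{sec polymers}. Combinatorial estimates are collected in Section \ref{sec trees}, and the remaining proofs are in Section \ref{sec proofs}.

\section{Cluster expansions}
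\label{sec clexp}

We use the setting of \cite{PU}. Let $\bbX$ be a measurable space, and let $\mu$ have a complex density with respect to a $\sigma$-finite measure on $\bbX$. ``Almost all'' refers to the absolute value $|\mu|$ and its powers. The interaction $u$ is a complex, symmetric, measurable function on $\bbX\times\bbX$, whose real part may be $+\infty$, and $\zeta=\e{-u}-1$.

Let $\caC_n$ and $\caT_n$ be the sets of connected graphs and of trees on $\{1,\dots,n\}$. Given a symmetric function $f$ and a sequence $X=(x_1,\dots,x_n)$, we write $|X|=n$ and
\[
\Psi_f(X) = \prod_{i<j}\bigl(1+f(x_i,x_j)\bigr), \qquad \Phi_f(X) = \sum_{G\in\caC_n}\prod_{\{i,j\}\in G} f(x_i,x_j).
\]
Both are equal to 1 when $n=1$. The partition function and the cluster terms are
\[
Z = 1+\sum_{n\geq1}\frac1{n!}\int\dd\mu(x_1)\dots\dd\mu(x_n)\,\Psi_\zeta(x_1,\dots,x_n), \qquad \varphi(X) = \frac{\Phi_\zeta(X)}{|X|!}.
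\]

We split $\zeta=\zrep+\zatt$, where $\zrep$ is equal to $\zeta$ if $\Re u\geq0$ and to 0 otherwise. Then
\[
1+\zeta = (1+\zrep)(1+\zatt), \qquad |1+\zrep|\leq1\leq|1+\zatt|.
\]
A {\it droplet} is an element of the disjoint union $\bbD=\bigcup_{n\geq1}\bbX^n$. Its weight is
\begin{equation}
\label{def w}
w(X) = \Psi_{\zrep}(X)\,\Phi_{\zatt}(X).
\end{equation}
Let $\bar\mu$ be the measure on $\bbD$ that is equal to $\frac1{n!}\mu^{\otimes n}$ on $\bbX^n$, and let $\dd\nu=w\,\dd\bar\mu$. Droplets interact through the function $\xi$ defined by
\[
1+\xi(X,Y) = \prod_{i=1}^{|X|}\prod_{j=1}^{|Y|}\bigl(1+\zrep(x_i,y_j)\bigr).
\]
This interaction is repulsive, $|1+\xi|\leq1$. If $u$ is real then $w\geq0$, so no cancellation is needed in order to estimate the weights. A point $x\in\bbX$ is also a droplet, and for a function $a$ on $\bbX$ we write $a(X)=\sum_i a(x_i)$.

There is only one assumption, and stability is not part of it.

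\begin{assumption}
\label{ass main}
There is a measurable function $a:\bbX\to[0,\infty)$ such that for almost all $x$,
\[
1+\sum_{k\geq1}\frac1{k!}\int_{\bbD^k}\prod_{i=1}^k \Bigl(\dd|\nu|(Y_i)\,|\xi(x,Y_i)|\e{a(Y_i)}\Bigr)\prod_{i<j}|1+\xi(Y_i,Y_j)| \leq \e{a(x)}.
\]
\end{assumption}

Our bounds involve the total weight of the droplets that contain a given point,
\[
M(x_1) = \sum_{n\geq1}\frac1{(n-1)!}\int\dd|\mu|(x_2)\dots\dd|\mu|(x_n)\,|w(x_1,\dots,x_n)|\e{a(x_1)+\dots+a(x_n)}.
\]

\begin{theorem}[Cluster expansions]
\label{thm clexp}
Under Assumption \ref{ass main}, we have
\begin{equation}
\label{total bound}
\sum_{n\geq1}\int\dd|\mu|(x_1)\dots\dd|\mu|(x_n)\,|\varphi(x_1,\dots,x_n)| \leq \int_\bbD\dd|\nu|(X)\e{a(X)},
\end{equation}
and for almost all $x_1$,
\begin{equation}
\label{pinned bound}
\sum_{n\geq2}n\int\dd|\mu|(x_2)\dots\dd|\mu|(x_n)\,|\varphi(x_1,\dots,x_n)| \leq M(x_1)-1.
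\end{equation}
If the right side of \eqref{total bound} is finite, the series for $Z$ converges absolutely and
\begin{equation}
\label{clexp}
Z = \exp\Bigl\{\sum_{n\geq1}\int\dd\mu(x_1)\dots\dd\mu(x_n)\,\varphi(x_1,\dots,x_n)\Bigr\}.
\end{equation}
\end{theorem}

Two simpler conditions are enough in applications. Bounding $|1+\xi|$ by 1, we see that Assumption \ref{ass main} holds if
\begin{equation}
\label{KP droplets}
\int_\bbD\dd|\nu|(Y)\,|\xi(x,Y)|\e{a(Y)} \leq a(x).
\end{equation}
Next, if $|1+f_i|\leq1$ for all $i$, a telescoping sum gives
\begin{equation}
\label{telescope}
\Bigl|\prod_i(1+f_i)-1\Bigr| \leq \sum_i|f_i|.
\end{equation}
Thus \eqref{KP droplets} follows from
\begin{equation}
\label{simple crit}
\int\dd|\mu|(y)\,|\zrep(x,y)|\,M(y) \leq a(x).
\end{equation}

Let us compare with earlier criteria. If $\Re u\geq0$, only droplets with one point have nonzero weight, and Assumption \ref{ass main} is the Fern\'andez--Procacci condition \cite{FP,Far,Jan2}. We claim nothing new in that case. For general $u$, let
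\[
\tilde\zeta = \frac{|\zeta|}{\max(1,|1+\zeta|)} = \bigl|1-\e{-|\Re u|+{\rm i}\operatorname{Im}u}\bigr|.
\]
The tree-graph bound of \cite{PY,Uel2} gives convergence if there are nonnegative functions $a,b$ such that, almost everywhere,
\begin{equation}
\label{PY crit}
|\Psi_\zeta(X)|\leq\e{b(X)} \qquad\text{and}\qquad \int\dd|\mu|(y)\,\tilde\zeta(x,y)\e{a(y)+b(y)}\leq a(x).
\end{equation}
Since $\tilde\zeta\leq\min(|\zeta|,|u|)$, this covers both criteria of \cite{PU} and the one conjectured there.

\begin{theorem}[Comparison]
\label{thm comparison}
If \eqref{PY crit} holds, then \eqref{simple crit}, and hence Assumption \ref{ass main}, holds with some function $a_1\leq a$ in place of $a$. With this function, $M-1\leq(\e{a}-1)\e{b}$ almost everywhere, and the right side of \eqref{total bound} is at most $\int\dd|\mu|\e{a+b}$.
\end{theorem}

So Theorem \ref{thm clexp} contains \cite[Theorem 2.1]{PU} and its later improvement, including the bounds. The next two sections show that it is strictly stronger.

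\section{Classical gas}
\label{sec gas}

Here $\bbX$ is $\bbR^d$ or a bounded subset, $\dd\mu(x)=z\,\dd x$, and $u(x,y)=\beta U(x-y)$, where $U:\bbR^d\to\bbR\cup\{\infty\}$ is even and measurable. We write $U_-=\max(-U,0)$ and $H(X)=\sum_{i<j}U(x_i-x_j)$, and we denote the first coordinate of $x$ by $x^{(1)}$. We assume the following.
\begin{itemize}
\item[(U1)] {\it Superstability.} There are $A,A'>0$ such that $H(X)\geq\sum_{k\in\bbZ^d}(An_k^2-A'n_k)$, where $n_k$ is the number of points of $X$ in $k+[0,1)^d$.
\item[(U2)] {\it Decay.} $U_-(x)\leq C_0(1+|x|)^{-d-2\alpha}$ for some $C_0$ and $0<\alpha\leq1$.
\item[(U3)] {\it Attractive tail.} There are $r,\delta>0$ such that $U(x)\leq0$ for $|x|\geq r$, and such that $V=\{x: x^{(1)}\geq r,\ U(x)\leq-\delta\}$ has positive measure.
\end{itemize}
The Lennard-Jones potential $|x|^{-12}-2|x|^{-6}$ in $\bbR^3$ is superstable \cite{Rue2}, and it satisfies (U2) and (U3) with $\alpha=1$ and any $\delta<1$. The stability constant is $B=\sup_X(-H(X)/|X|)$; we have $0<B\leq A'$.

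Let $R$ be the radius of convergence of
\[
\sum_{n\geq1}z^n\int_{\bbR^{d(n-1)}}\dd x_2\dots\dd x_n\,|\varphi(0,x_2,\dots,x_n)|.
\]
For $|z|<R$ the cluster expansion converges absolutely, uniformly in the volume, and the pressure is analytic. Let $Z_\ell(z)$ be the partition function in $[0,\ell)^d$, and let $R_\ell$ be the smallest modulus of its complex zeros. Then $R\leq R_\ell$ for all $\ell$. For $z>0$ the pressure (multiplied by $\beta$) is
\begin{equation}
\label{pressure}
p(z) = \lim_{\ell\to\infty}\ell^{-d}\log Z_\ell(z) = \sup_{\ell>0}\,(\ell+r)^{-d}\log Z_\ell(z).
\end{equation}
Indeed, particles in cubes separated by corridors of width $r$ do not repel each other. So $Z_L\geq Z_\ell^N$ with $N=\lfloor L/(\ell+r)\rfloor^d$, which gives both the limit and the formula.

The weights have a probabilistic meaning. Join each pair of points of $X$ independently with probability $1-\e{-\beta U_-(x_i-x_j)}$, and let $P(X)$ be the probability that the resulting graph is connected. Then \eqref{def w} reads
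\begin{equation}
\label{FK}
w(X) = \e{-\beta H(X)}P(X).
\end{equation}
We set $w_1=1$ and
\[
w_n = \frac1{n!}\int\dd x_2\dots\dd x_n\,w(0,x_2,\dots,x_n), \qquad \Gamma = \int_{x^{(1)}\geq r}\bigl(\e{\beta U_-(x)}-1\bigr)\dd x.
\]
Note that $\Gamma\geq|V|(\e{\beta\delta}-1)$ is exponentially large at low temperature. Below, $|\bbB|$ is the volume of the unit ball.

\begin{theorem}[Convergence]
\label{thm gas}
For every $\beta>0$, the limit $\zdr=\lim_n w_n^{-1/n}$ exists, $0<\zdr\leq1/\Gamma$, and
\begin{equation}
\label{wn bound}
w_n \leq \Gamma^{-1}\zdr^{-n} \qquad\text{for all } n.
\end{equation}
Condition \eqref{simple crit} holds for
\begin{equation}
\label{new radius}
|z| \leq \zdr\exp\Bigl\{-\frac32\Bigl(\frac{2|\bbB|r^d}\Gamma\Bigr)^{1/3}\Bigr\},
\end{equation}
and $R$ is at least equal to the right side.
\end{theorem}

\begin{proof}
We first prove the gluing inequality
\begin{equation}
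\label{gluing}
w_{m+n} \geq \Gamma\,w_mw_n.
\end{equation}
The argument is the concatenation of lattice animals \cite{Kla}; it was used for ground state energies in \cite{JKM}. Order the points by their first coordinate. By symmetry and translation invariance, $w_n$ is the integral of $w$ over the increments $v_i=x_{i+1}-x_i$, $1\leq i<n$, each ranging over the half-space $v_i^{(1)}>0$. In the integral for $w_{m+n}$, keep only the region $v_m^{(1)}\geq r$. Let $X$ consist of the first $m$ points and $Y$ of the others. By (U3), $\zrep$ vanishes between $X$ and $Y$. All terms of $\Phi_{\zatt}$ are nonnegative, and we keep the graphs where $\{m,m+1\}$ is the only edge between $X$ and $Y$. The integrand is therefore at least $w(X)w(Y)(\e{\beta U_-(v_m)}-1)$, and \eqref{gluing} follows.

By Fekete's lemma, $w_n^{1/n}$ converges to $\sup_n(\Gamma w_n)^{1/n}$. This gives \eqref{wn bound} and $\zdr\leq1/\Gamma$. A connected graph contains a spanning tree, so by Cayley's formula,
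\begin{equation}
\label{Cayley}
\frac1{n!}\int\dd x_2\dots\dd x_n\,P(0,x_2,\dots,x_n) \leq \frac{n^{n-2}}{n!}\bigl(\beta\|U_-\|_1\bigr)^{n-1}.
\end{equation}
Together with $H\geq-Bn$, this shows that $\zdr>0$.

Let $\bbX=\bbR^d$, $s=(2|\bbB|r^d/\Gamma)^{1/3}$, and $a\equiv s/2$. Inequality \eqref{new radius} says that $|z|\e{a}\leq\zdr\e{-s}$. By \eqref{wn bound},
\[
|z|M = \sum_{n\geq1}nw_n(|z|\e{a})^n \leq \frac1\Gamma\sum_{n\geq1}n\e{-sn} = \frac1{4\Gamma\sinh^2(s/2)} \leq \frac1{\Gamma s^2}.
\]
Since $|\zrep(x,y)|$ is at most 1, and vanishes for $|x-y|\geq r$, the left side of \eqref{simple crit} is at most $|\bbB|r^d/(\Gamma s^2)=a$. The bound on $R$ follows from \eqref{pinned bound}.
\end{proof}

The next theorem shows that \eqref{new radius} is essentially the whole domain of convergence. It also identifies $\zdr$ through the pressure, and compares it with \eqref{PY radius}.

\begin{theorem}[Optimality at low temperature]
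\label{thm optimal}
Let $0<\kappa<\delta/(7+2d/\alpha)$. There are $c,\beta_0>0$ such that the following holds for $\beta\geq\beta_0$.
\begin{itemize}
\item[(a)] $\displaystyle \zdr\exp(-\e{-\kappa\beta}) \leq R \leq \limsup_{\ell\to\infty}R_\ell \leq \zdr\exp(\e{-\kappa\beta})$.
\item[(b)] For all $0<s\leq1$,
\[
p(\zdr\e{-s}) \leq \frac1{\Gamma s}, \qquad p(\zdr\e{s}) \geq c\Bigl(\frac s\beta\Bigr)^{2+d/\alpha}.
\]
\item[(c)] $\zdr\geq c\e{-\beta B}$.
\end{itemize}
\end{theorem}

By (a), no criterion for absolute convergence, or for a zero-free disc in large boxes, can improve on \eqref{new radius} by more than a factor $1+O(\e{-\kappa\beta})$. For the Lennard-Jones gas one can take any $\kappa<\frac1{13}$.

The result can be stated without droplets. Fix $0<\theta<\delta$ and let $z_\theta$ solve $p(z_\theta)=\e{-\theta\beta}$. Using (b) with $s=\e{\theta\beta}/\Gamma$ and with $s=\beta(\e{-\theta\beta}/c)^{1/(2+d/\alpha)}$, and then (a), we get
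\begin{equation}
\label{Mayer}
R = z_\theta\bigl(1+O(\e{-\kappa'\beta})\bigr)
\end{equation}
for some $\kappa'>0$. This is an asymptotic form of Mayer's expectation. No information on the ground states is needed.

By (c), the radius \eqref{new radius} exceeds \eqref{PY radius} by a factor of order at least $\hat C(\beta)$. This factor diverges as $\beta\to\infty$ whenever $\{U\neq0\}$ has infinite measure, and it is of order $\sqrt\beta$ for the Lennard-Jones gas. The order of the bound (c) cannot be improved in general. Take $d=1$, with $U=\infty$ for $|x|<1$, $U=-1$ for $1\leq|x|<\frac32$, and $U=0$ otherwise. Then $B=1$, $\Gamma=\frac12(\e\beta-1)$ and $w_n=\Gamma^{n-1}$. Hence $R\sim2\e{-\beta}$, which is asymptotically $6{\rm e}$ times the radius \eqref{PY radius}.

Theorem \ref{thm optimal} does not assert a phase transition, and there is none in the last example. Its upper bound concerns absolute convergence and the zeros in finite boxes. It does not exclude that the infinite-volume Mayer series converges further because of cancellations, so the conjecture of \cite{Jan1} on that series is not settled here.

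\section{Polymer systems}
\label{sec polymers}

We revisit the model of \cite[Section 4]{PU}, for which everything is explicit. The elements of $\bbX$ are the nonempty connected subsets of a finite set $\Lambda\subset\bbZ^d$, and $\mu(x)=\e{-\gamma|x|}$. Overlapping polymers have $u=\infty$. For disjoint polymers $u(x,y)=-\eta\,c(x,y)$, where $\eta>0$ and $c(x,y)$ counts the lattice bonds between $x$ and $y$.

The condition found in \cite{PU} is $\gamma\geq3d\eta+2\log2d+2(2d)^{-3/2}$. Criterion \eqref{PY crit}, with translation invariant $a$ and $b$ that do not depend on $\Lambda$, requires at least
\[
\gamma \geq d\eta+1+\log\bigl(1+2d(1-\e{-\eta})\bigr).
\]
To see this, keep only the polymers with one site. Stability forces $b\geq d\eta$ for them, and $a\e{-a}\leq\e{-1}$. Theorem \ref{thm clexp} closes the remaining gap when $\eta$ is large.

\begin{proposition}
\label{prop polymers}
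Let $t=(1+\e\eta)^{-d/(2d+1)}$. If
\begin{equation}
\label{polymer crit}
\gamma \geq d\log(1+\e\eta)+t-\log(1-t),
\end{equation}
the cluster expansion converges absolutely for every $\Lambda$, and $|\log Z|\leq t|\Lambda|$. If $\gamma<d\eta$, it does not converge absolutely in large cubes.
\end{proposition}

The right side of \eqref{polymer crit} is $d\eta+O(\e{-d\eta/(2d+1)})$.

\begin{proof}
A droplet with nonzero weight consists of disjoint polymers whose union $S$ is connected. Let $W(S)$ be the $\nu$-measure of the droplets with union $S$. Let $E(S)$ be the set of bonds inside $S$, and $\partial S$ the set of bonds of $\bbZ^d$ that leave $S$, so that $|E(S)|=d|S|-\frac12|\partial S|$. A partition of $S$ into polymers is determined by the set of bonds that it cuts, and $0\leq w\leq\Psi_\zeta$. Therefore
\[
W(S) \leq \e{-\gamma|S|}(1+\e\eta)^{|E(S)|}.
\]
We have $(1+\e\eta)^{-1/2}=t^{1+1/(2d)}$ and $|\partial S|\geq2d$. So \eqref{polymer crit} gives
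\[
W(S)\e{t|S|} \leq t\,(1-t)^{|S|}\,t^{|\partial S|}.
\]
We now use a standard comparison with percolation \cite{Kes}. In site percolation with density $1-t$, the cluster of a given site $i\in S$ is equal to $S$ with probability at least $(1-t)^{|S|}t^{|\partial S|}$. Hence $\sum_{S\ni i}W(S)\e{t|S|}\leq t$. Since $|\xi(x,Y)|$ is the indicator that $x$ meets the union of $Y$, condition \eqref{KP droplets} holds with $a(x)=t|x|$. The right side of \eqref{total bound} is at most $t|\Lambda|$.

For the converse, $Z$ is a polynomial in $\e{-\gamma}$ of degree $|\Lambda|$. Its constant term is 1 and its leading coefficient is at least $\e{\eta|E(\Lambda)|}$. So it has a zero of modulus at most $\e{-\eta|E(\Lambda)|/|\Lambda|}$, which is less than $\e{-\gamma}$ if $\gamma<d\eta$ and the cube is large. Absolute convergence would imply \eqref{clexp} at this zero, which is impossible.
\end{proof}

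\section{Tree estimates}
\label{sec trees}

For $I\subset\{1,\dots,n\}$, let $X_I$ be the corresponding subsequence of $X$. Sums over $\{I_1,\dots,I_k\}$ run over the partitions of $\{1,\dots,n\}$, with any number of blocks unless $k$ is specified. Decomposing graphs into connected components, we have
\begin{equation}
\label{components}
\Psi_f(X) = \sum_{\{I_1,\dots,I_k\}}\prod_{l=1}^k\Phi_f(X_{I_l}).
\end{equation}
By induction on $n$, these relations determine $\Phi_f$ from $\Psi_f$.

\begin{proposition}
\label{prop droplets}
We have the identities
\begin{align}
\Psi_\zeta(X) &= \sum_{\{I_1,\dots,I_k\}}\Psi_\xi(X_{I_1},\dots,X_{I_k})\prod_{l=1}^kw(X_{I_l}), \label{Psi droplets}\\
\Phi_\zeta(X) &= \sum_{\{I_1,\dots,I_k\}}\Phi_\xi(X_{I_1},\dots,X_{I_k})\prod_{l=1}^kw(X_{I_l}). \label{Phi droplets}
\end{align}
\end{proposition}

\begin{proof}
Write $\Psi_\zeta=\Psi_{\zrep}\Psi_{\zatt}$ and apply \eqref{components} to the second factor. The pairs of $\Psi_{\zrep}$ inside the blocks complete the weights $w$, and the pairs between blocks give $\Psi_\xi$. This is \eqref{Psi droplets}. Now apply \eqref{components} to $\Psi_\xi$, and merge the blocks that belong to the same component. We obtain \eqref{components} for $\Psi_\zeta$, with the right side of \eqref{Phi droplets} in the role of $\Phi_\zeta$. Uniqueness gives \eqref{Phi droplets}.
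\end{proof}

Trees are rooted at the vertex 1. Let $S(T)$ be the set of pairs of vertices that have the same parent in $T$. Let $\tzatt=|\zatt|/|1+\zatt|$, so that $\tilde\zeta=|\zrep|+\tzatt$. The next bounds come from Penrose's identity \cite{Pen2}. The first is the estimate of \cite{FP}, and the second uses a device of \cite{PY}.

\begin{lemma}
\label{lem Penrose}
We have
\begin{itemize}
\item[(a)] $\displaystyle |\Phi_\xi(X_1,\dots,X_n)| \leq \sum_{T\in\caT_n}\prod_{\{i,j\}\in T}|\xi(X_i,X_j)|\prod_{\{i,j\}\in S(T)}|1+\xi(X_i,X_j)|$;
\item[(b)] $\displaystyle |w(x_1,\dots,x_n)| \leq |\Psi_\zeta(x_1,\dots,x_n)|\sum_{T\in\caT_n}\prod_{\{i,j\}\in T}\tzatt(x_i,x_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $G\in\caC_n$, join each vertex other than 1 to its smallest neighbor among those that are closer to 1 in $G$. This yields the tree $T$ if and only if $T\subset G\subset T\cup E(T)$. Here $E(T)$ consists of the pairs of equal depth in $T$, and of the pairs $\{i,j\}$ where $i$ has the same depth as the parent of $j$ and a larger label. Hence
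\[
\Phi_f = \sum_{T\in\caT_n}\prod_{\{i,j\}\in T}f_{ij}\prod_{\{i,j\}\in E(T)}(1+f_{ij}).
\]
For (a), use $S(T)\subset E(T)$ and $|1+\xi|\leq1$. For (b), take $f=\zatt$. Since $|1+\zatt|\geq1$, we may enlarge $E(T)$ to the set of all pairs outside $T$. The term of $T$ is then at most $|\Psi_{\zatt}|\prod_T\tzatt$, and we multiply by $|\Psi_{\zrep}|$.
\end{proof}

Sums over trees are handled by the usual induction \cite{FP,PU}. Let $(\bbY,\tau)$ be a $\sigma$-finite measure space, let $f,g\geq0$ be symmetric functions on $\bbY\times\bbY$, and let $h\geq0$ be a function on $\bbY$, all measurable. Define
\begin{align*}
K(y_1) &= \sum_{n\geq1}\frac1{(n-1)!}\int\dd\tau(y_2)\dots\dd\tau(y_n)\sum_{T\in\caT_n}\prod_{\{i,j\}\in T}f(y_i,y_j)\prod_{\{i,j\}\in S(T)}g(y_i,y_j),\\
F(y) &= 1+\sum_{k\geq1}\frac1{k!}\int\prod_{i=1}^k\Bigl(\dd\tau(y_i)\,f(y,y_i)\e{h(y_i)}\Bigr)\prod_{i<j}g(y_i,y_j).
\end{align*}
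When $g\equiv1$, we have $F(y)=\exp\int\dd\tau(y')f(y,y')\e{h(y')}$.

\begin{lemma}
\label{lem tree sum}
If $F\leq\e h$ almost everywhere, then $K\leq F$ everywhere.
\end{lemma}

\begin{proof}
Let $K_N$ be the contribution of the trees of depth at most $N$, so that $K_0=1\leq F$. Decomposing a tree into the subtrees of the children of the root, we get
\[
K_{N+1}(y) = 1+\sum_{k\geq1}\frac1{k!}\int\prod_{i=1}^k\Bigl(\dd\tau(y_i)\,f(y,y_i)K_N(y_i)\Bigr)\prod_{i<j}g(y_i,y_j).
\]
If $K_N\leq F$, then $K_N\leq\e h$ almost everywhere, and so $K_{N+1}\leq F$. The claim follows by monotone convergence.
\end{proof}

\section{Proofs of the theorems}
\label{sec proofs}

\subsection{The abstract setting}

Let $G$ be a function on $\bbD^k$ that is symmetric in its arguments, and in the points of each argument. Counting the partitions with given block sizes, we have for fixed $k$
\begin{equation}
\label{partition integral}
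\int\dd\bar\mu(X)\sum_{\{I_1,\dots,I_k\}}G(X_{I_1},\dots,X_{I_k}) = \frac1{k!}\int\dd\bar\mu(X_1)\dots\dd\bar\mu(X_k)\,G(X_1,\dots,X_k).
\end{equation}
This holds if $G$ is integrable, and it holds with $|\bar\mu|$ if $G\geq0$. If the point $x_1$ is kept fixed, its block is distinguished and $k!$ is replaced by $(k-1)!$.

\begin{proof}[Proof of Theorem \ref{thm clexp}]
We use Lemma \ref{lem tree sum} with $\bbY=\bbD$, $\tau=|\nu|$, $f=|\xi|$, $g=|1+\xi|$ and $h(X)=a(X)$. Assumption \ref{ass main} says that $F(x)\leq\e{a(x)}$ for almost all points $x$, and we need this for droplets.

Let $X=(x_1,\dots,x_n)$. By \eqref{telescope}, $|\xi(X,Y)|\leq\sum_i|\xi(x_i,Y)|$. Insert this in $F(X)$ and expand, so that each of the $k$ integrated droplets receives a label $i\in\{1,\dots,n\}$. Bound $g$ by 1 for droplets with different labels. There are $k!/(k_1!\dots k_n!)$ labelings where each $i$ is used $k_i$ times, so
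\[
F(X) \leq \prod_{i=1}^nF(x_i).
\]
By Lemma \ref{lem tree sum}, $K(X)\leq\e{a(X)}$ whenever all points of $X$ satisfy the inequality of Assumption \ref{ass main}.

By \eqref{Phi droplets}, \eqref{partition integral} and Lemma \ref{lem Penrose} (a),
\[
\int\dd|\bar\mu|\,|\Phi_\zeta| \leq \sum_{k\geq1}\frac1{k!}\int\dd|\nu|(X_1)\dots\dd|\nu|(X_k)\,|\Phi_\xi(X_1,\dots,X_k)| \leq \int\dd|\nu|(X)\,K(X).
\]
This gives \eqref{total bound}. With $x_1$ fixed, we root the trees at the droplet that contains it. The same steps show that 1 plus the left side of \eqref{pinned bound} is at most
\[
\sum_{m\geq1}\frac1{(m-1)!}\int\dd|\mu|(x_2)\dots\dd|\mu|(x_m)\,|w(x_1,\dots,x_m)|\,K(x_1,\dots,x_m),
\]
which is at most $M(x_1)$ for almost all $x_1$.

Finally, suppose only that $\int\dd|\bar\mu|\,|\Phi_\zeta|<\infty$. By \eqref{components} and \eqref{partition integral}, we have $1+\int\dd|\bar\mu|\,|\Psi_\zeta|\leq\exp\int\dd|\bar\mu|\,|\Phi_\zeta|$. The same computation without absolute values is then justified, and it gives \eqref{clexp}.
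\end{proof}

\begin{proof}[Proof of Theorem \ref{thm comparison}]
Let
\[
a_1(x) = \int\dd|\mu|(y)\,|\zrep(x,y)|\e{a(y)+b(y)}, \qquad a_2(x) = \int\dd|\mu|(y)\,\tzatt(x,y)\e{a(y)+b(y)}.
\]
We set both functions to 0 on the null set where the second inequality of \eqref{PY crit} fails. Then $a_1+a_2\leq a$. Lemma \ref{lem tree sum} applies with $\bbY=\bbX$, $\dd\tau=\e{a_1+b}\dd|\mu|$, $f=\tzatt$, $g=1$ and $h=a_2$. It gives $K\leq\e{a_2}$ almost everywhere.

Define $M$ with the function $a_1$. We bound its terms with $n\geq2$ by Lemma \ref{lem Penrose} (b) and stability. Almost everywhere,
\[
M \leq \e{a_1}+\e{a_1+b}(\e{a_2}-1) \leq 1+(\e a-1)\e b \leq \e{a+b}.
\]
By the definition of $a_1$, this implies \eqref{simple crit}. Also, $\int\dd|\nu|(X)\e{a_1(X)}\leq\int\dd|\mu|\,M\leq\int\dd|\mu|\e{a+b}$.
\end{proof}

\subsection{The classical gas at low temperature}

It remains to prove Theorem \ref{thm optimal}. Positive constants $c,C,C_1,\dots$ depend only on $U$ and $d$, and $\beta\geq1$ is large enough depending on $U$, $d$ and $\kappa$.

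The main step is to show that droplets of all sizes are controlled by the partition function of a single box, whose side is only a power of $\beta/s$. We cut the droplets with a randomly shifted grid, in the spirit of the sliding method of \cite{CLY}. For $\ell\geq1$ and $t\in[0,\ell)^d$, let $\caQ_{\ell,t}$ be the partition of $\bbR^d$ into the cubes $t+\ell k+[0,\ell)^d$, $k\in\bbZ^d$. Let $X_Q$ be the part of $X$ in the cube $Q$. Let $I_{\ell,t}(X)$ be the sum of $U_-(x_i-x_j)$ over the pairs that lie in different cubes. Then
\begin{equation}
\label{cut}
H(X) \geq \sum_{Q\in\caQ_{\ell,t}}H(X_Q)-I_{\ell,t}(X).
\end{equation}
We denote the uniform average over $t$ by $\langle\cdot\rangle$.

\begin{lemma}
\label{lem cut}
If $H(X)\leq0$, then $\langle I_{\ell,t}(X)\rangle\leq C_1\ell^{-\alpha}|X|$.
\end{lemma}

\begin{proof}
Two points $x,y$ lie in different cubes with probability at most $\min(1,\sqrt d\,|x-y|/\ell)\leq(\sqrt d\,|x-y|/\ell)^\alpha$. With $n_k$ as in (U1), it follows from (U2) that
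\[
\langle I_{\ell,t}(X)\rangle \leq C\ell^{-\alpha}\sum_{k,k'}\frac{n_kn_{k'}}{(1+|k-k'|)^{d+\alpha}} \leq C'\ell^{-\alpha}\sum_kn_k^2.
\]
If $H(X)\leq0$, (U1) gives $\sum_kn_k^2\leq A'|X|/A$.
\end{proof}

\begin{lemma}
\label{lem finite size}
There are $C_2,C_3\geq1$ such that for large $\beta$, for all $0<s\leq1$, and for all $\ell\geq(C_2\beta/s)^{1/\alpha}$,
\[
Z_\ell(\zdr\e s) > 1+\frac{s^2}{C_3\beta}.
\]
\end{lemma}

\begin{proof}
Let $z=\zdr\e s$, $\sigma=s/4$ and $C_2=\max(1,4C_1)$, so that $C_1\beta\ell^{-\alpha}\leq\sigma$. Let $Q_k=\ell k+[0,\ell)^d$ and
\[
J(k) = \beta\sup\{U_-(x-y): x\in Q_k,\ y\in Q_0\}.
\]
By (U2), $\|J\|_1=\sum_kJ(k)\leq C\beta$ uniformly in $\ell\geq1$. It is thus enough to exclude that
\begin{equation}
\label{small box}
Z_\ell(z)-1 \leq \sigma^2/\|J\|_1.
\end{equation}
We show that \eqref{small box} implies $\sum_nw_n(z\e{-3\sigma})^n<\infty$. This is a contradiction, since $z\e{-3\sigma}>\zdr$.

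Write $w_n=w_n^++w_n^-$, where the two terms come from $H>0$ and $H\leq0$. By \eqref{FK}, $w_n^+$ is bounded by \eqref{Cayley}. For large $\beta$ we have $z\leq{\rm e}/\Gamma<({\rm e}\beta\|U_-\|_1)^{-1}$, so $\sum_nw_n^+z^n$ converges.

If $H(X)\leq0$ and $|X|=n$, then \eqref{cut}, Jensen's inequality and Lemma \ref{lem cut} give
\[
\Bigl\langle\prod_{Q\in\caQ_{\ell,t}}\e{-\beta H(X_Q)}\Bigr\rangle \geq \e{-\beta H(X)-\beta\langle I_{\ell,t}(X)\rangle} \geq \e{-\beta H(X)-\sigma n}.
\]
Shifting the grid while $x_1=0$ is the same as fixing the grid and averaging $x_1$ over $Q_0$. Hence
\begin{equation}
\label{wn minus}
w_n^- \leq \frac{\e{\sigma n}}{\ell^d\,n!}\int_{x_1\in Q_0}\dd x_1\dots\dd x_n\,P(X)\prod_k\e{-\beta H(X_{Q_k})}.
\end{equation}

Let $m_k$ be the number of points in $Q_k$, and let $S\ni0$ be the set of those $k$ with $m_k\geq1$. If the random graph on $X$ is connected, there is a tree on $S$ such that for each of its edges $\{k,k'\}$, some bond joins $Q_k$ to $Q_{k'}$. These events are independent for distinct edges. Therefore
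\[
P(X) \leq \sum_{T\text{ tree on }S}\ \prod_{\{k,k'\}\in T}J(k-k')\,m_km_{k'}.
\]
We insert this in \eqref{wn minus} and relax the constraint $x_1\in Q_0$ to $m_0\geq1$. Given the numbers $m_k$, the integral factorizes over the cubes. Let
\[
q_m = \frac{z^m}{m!}\int_{Q_0^m}\dd x_1\dots\dd x_m\e{-\beta H(x_1,\dots,x_m)}, \qquad\text{so that}\quad \sum_{m\geq1}q_m=Z_\ell(z)-1.
\]
Labeling the elements of $S\setminus\{0\}$, and dropping the condition that they be distinct, we obtain
\begin{equation}
\label{coarse trees}
\sum_{n\geq1}w_n^-(z\e{-3\sigma})^n \leq \ell^{-d}\sum_{m\geq1}q_m\e{-2\sigma m}K(0,m).
\end{equation}
Here $K$ is the tree sum of Lemma \ref{lem tree sum} for $\bbY=\bbZ^d\times\bbN$, with $g=1$ and
\[
\tau(k,m) = q_m\e{-2\sigma m}, \qquad f\bigl((k,m),(k',m')\bigr) = J(k-k')\,mm'.
\]
Take $h(k,m)=\sigma m$. Using $m'\e{-\sigma m'}\leq1/\sigma$ and \eqref{small box},
\[
\log F(k,m) = m\|J\|_1\sum_{m'\geq1}m'q_{m'}\e{-\sigma m'} \leq m\|J\|_1\frac{Z_\ell(z)-1}\sigma \leq \sigma m.
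\]
So $K(0,m)\leq\e{\sigma m}$, and the right side of \eqref{coarse trees} is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm optimal} (b)]
We have $w\geq0$ and $0\leq\Psi_\xi\leq1$. Then \eqref{Psi droplets} and \eqref{partition integral} give $\log Z_\ell(z)\leq\ell^d\sum_nw_nz^n$ for $z>0$. By \eqref{wn bound}, $p(\zdr\e{-s})\leq\Gamma^{-1}(\e s-1)^{-1}\leq1/(\Gamma s)$.

For the lower bound, use \eqref{pressure} and Lemma \ref{lem finite size} with $\ell=(C_2\beta/s)^{1/\alpha}$:
\[
p(\zdr\e s) \geq (\ell+r)^{-d}\log\Bigl(1+\frac{s^2}{C_3\beta}\Bigr) \geq c\Bigl(\frac s\beta\Bigr)^{2+d/\alpha}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm optimal} (a)]
The first inequality follows from Theorem \ref{thm gas}, since $\Gamma\geq c\e{\beta\delta}$ and $\kappa<\delta/3$. The second follows from $R\leq R_\ell$. For the third, let $s=\frac15\e{-\kappa\beta}$ and suppose that $R_\ell>\zdr\e{5s}$ for arbitrarily large $\ell$.

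For such $\ell$, write $\log Z_\ell(z)=\sum_{n\geq1}c_nz^n$ on $|z|<R_\ell$. The real part of this function is at most $\log Z_\ell(|z|)$. As in \cite{Pen1}, we use the Borel--Carath\'eodory inequality, which gives $|c_n|\rho^n\leq2\log Z_\ell(\rho)$ for $0<\rho<R_\ell$. Taking the geometric mean of these bounds for $\rho=\zdr\e{-s}$ and $\rho=\zdr\e{5s}$, we get
\[
|c_n|(\zdr\e{2s})^n \leq 2\bigl[\log Z_\ell(\zdr\e{-s})\,\log Z_\ell(\zdr\e{5s})\bigr]^{1/2}.
\]
Multiply by $\e{-sn}$, sum over $n$, divide by $\ell^d$, and let $\ell\to\infty$ along the chosen values. This yields
\begin{equation}
\label{three circles}
p(\zdr\e s) \leq \frac2s\bigl[p(\zdr\e{-s})\,p(\zdr\e{5s})\bigr]^{1/2}.
\end{equation}

By (U1), $H\geq-\lceil\ell\rceil^dA'^2/(4A)$ in $[0,\ell)^d$, so $p(z)\leq C\beta$ for $z\leq1$. This applies to $\zdr\e{5s}$, which is at most ${\rm e}/\Gamma$. Let $\omega=2+d/\alpha$. Inserting (b) in \eqref{three circles}, we find
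\[
s^{\omega+3/2} \leq C\beta^{\omega+1/2}\e{-\beta\delta/2}.
\]
This is false for large $\beta$, because $\kappa(2\omega+3)<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm optimal} (c)]
Let $m$ be the smallest integer such that $2^m\geq(C_2\beta)^{1/\alpha}$; then $m\leq C\log\beta$. We show that there is $c>0$ such that
\begin{equation}
\label{goal c}
Z_{2^m}(c\e{-\beta B}) \leq 1+\e{-\beta\delta/4}.
\end{equation}
By Lemma \ref{lem finite size} with $s=1$, and since $Z_{2^m}$ is increasing, this implies ${\rm e}\,\zdr>c\e{-\beta B}$ for large $\beta$. The idea is that a configuration pays in energy for each cube that it occupies, at every scale, and that this cost exceeds the entropy.

Let $D(X)=H(X)+B|X|$. We first check that
\begin{equation}
\label{gap}
D(X) \geq \delta/2 \qquad\text{for all nonempty } X.
\end{equation}
Let $x$ and $y$ be points of $X$ with the largest and the smallest first coordinate, let $v\in V$, and let $X'$ be the translate of $X$ by $x-y+v$. By (U3), all interactions between $X$ and $X'$ are nonpositive, and one of them is at most $-\delta$. So $-2B|X|\leq H(X\cup X')\leq2H(X)-\delta$, which is \eqref{gap}.

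Let $X$ have $n$ points in $[0,2^m)^d$, and let $N_j$ be the number of cubes of $\caQ_{2^j,0}$ that it occupies. We claim that
\begin{equation}
\label{Nj}
N_j \leq C\bigl(D(X)+2^{-j\alpha}n\bigr).
\end{equation}
If $H(X)>0$, then $N_j\leq n\leq D(X)/B$. Otherwise Lemma \ref{lem cut} provides $t$ such that $I_{2^j,t}(X)\leq C_12^{-j\alpha}n$. Let $N$ be the number of occupied cubes of $\caQ_{2^j,t}$. By \eqref{cut} and \eqref{gap}, $D(X)\geq\frac\delta2N-C_12^{-j\alpha}n$. Since $N_j\leq2^dN$, we get \eqref{Nj}.

Let $\Sigma=2^d\sum_{j=1}^mN_j$. It depends only on the set $S$ of occupied unit cubes. By \eqref{Nj}, $\Sigma\leq C(mD(X)+n)$, so that $\Sigma\log2\leq\frac12\beta D(X)+C_4n$ for large $\beta$. Using \eqref{gap} for the other half of $D(X)$,
\[
\e{-\beta H(X)} \leq \e{-\beta\delta/4}\e{(\beta B+C_4)n}\,2^{-\Sigma(S)}.
\]

Next, $\sum_S2^{-\Sigma(S)}\leq1$. To see this, start by retaining the cube $[0,2^m)^d$. Split each retained cube of side at least 2 into $2^d$ subcubes, and retain each of them independently with probability $\frac12$. Then $2^{-\Sigma(S)}$ is the probability that the retained cubes are exactly the dyadic cubes that meet $S$. These events are disjoint for distinct $S$.

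The configurations of $n$ points with a given $S$ have volume at most $|S|^n\leq n^n\leq\e n\,n!$. Therefore
\[
Z_{2^m}(z)-1 \leq \e{-\beta\delta/4}\sum_{n\geq1}\bigl(z\e{\beta B+C_4+1}\bigr)^n,
\]
and \eqref{goal c} holds with $c=\frac12\e{-C_4-1}$.
\end{proof}

\end{document}
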